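\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hi}{\mathrm{Hilb}}
\newcommand{\Hpt}{\Hi^{n,n+1,n+2}(0)}
\newcommand{\ini}{\operatorname{in}}

\title{Homology of the three flag Hilbert scheme,\\ one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
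We give a short and elementary proof of Boccalini's theorem: the variety $\Hpt$ of flags of ideals of colengths $n,n+1,n+2$ in $\CC[[x,y]]$ is paved by affine spaces indexed by marked Young diagrams, and its Poincar\'e polynomials have an explicit generating function. Passing from an ideal $I$ to $(I:y)$ deletes the bottom row of its Young diagram. For flags of three ideals this operation is, on each stratum, a trivial bundle of affine spaces, and the paving follows by induction. The paving and the generating function of $\Hi^{n,n+2}(0)$ are a corollary.

\medskip
\noindent\textbf{Keywords.} Hilbert scheme, flags of ideals, affine paving, colon ideal, Young diagram.
\end{abstract}

\section*{Introduction}

The punctual Hilbert scheme $\Hi^n(0)$ parametrizes the ideals of colength $n$ in $R=\CC[[x,y]]$. Ellingsrud and Str{\o}mme \cite{ES} cut it into affine cells indexed by Young diagrams, and G\"ottsche \cite{Go} collected the Betti numbers in an infinite product. Cheah \cite{Ch} treated the space $\Hi^{n,n+1}(0)$ of nested pairs. In both cases the cells come from a torus action on a smooth ambient Hilbert scheme. For
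\[
\Hpt=\{\,I_1\supset I_2\supset I_3 \ :\ I_k\subseteq R \text{ an ideal of colength } n+k-1\,\}
\]
the ambient Hilbert scheme is singular when $n\geq1$, and that argument no longer applies. Boccalini \cite{Bo} nevertheless proved the following result. We write $\ell(\lambda)$ for the number of columns of a Young diagram $\lambda$, and $P_q(X)=\sum_i \operatorname{rank}H_{2i}(X)\,q^i$.

\begin{maintheorem}
Let $n\geq0$. The variety $\Hpt$ has an affine paving whose cells are indexed by the chains of Young diagrams $\Gamma=(\Gamma_1\subset\Gamma_2\subset\Gamma_3)$ of sizes $n,n+1,n+2$, that is, by diagrams $\Gamma_3$ with two marked boxes $\alpha_1\in\Gamma_2\setminus\Gamma_1$ and $\alpha_2\in\Gamma_3\setminus\Gamma_2$. The cell of $\Gamma$ has dimension
\begin{equation}\label{dim}
d(\Gamma)=|\Gamma_3|-\ell(\Gamma_3)+\varepsilon(\Gamma),\qquad
\varepsilon(\Gamma)=\begin{cases}1&\text{if $\alpha_2$ is at least two rows above $\alpha_1$,}\\ 0&\text{otherwise.}\end{cases}
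\end{equation}
The classes of the closures of the cells form a graded basis of the integral homology, and
\begin{equation}\label{gf}
\sum_{n\geq0}P_q\bigl(\Hpt\bigr)z^n=\frac{1+q}{(1-zq)(1-z^2q^2)}\prod_{k\geq1}\frac1{1-z^kq^{k-1}}.
\end{equation}
\end{maintheorem}

Formula \eqref{gf} is normalized as in the abstract of \cite{Bo}. To grade by real degree, as in the introduction of \cite{Bo}, replace $q$ by $q^2$ throughout, the numerator included.

The proof in \cite{Bo}, which is the only one we know, has four stages. It constructs weight bases of the tangent spaces at the torus fixed points. It proves that the Hilbert--Samuel strata are smooth, so that the theorem of Bia{\l}ynicki-Birula applies to them. It changes the torus by wall crossing, which leads to the statistic \eqref{dim}. Finally it matches the fixed points with those of a smooth variety whose Betti numbers were computed by Nakajima and Yoshioka \cite{NY}. We use none of these steps. We write down coordinates on each cell by linear algebra, and the only general facts we need are the Schubert decomposition of a Grassmannian and the homology of a paved variety.

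For a single ideal, our construction is not new. Building an ideal in layers along the powers of $y$ underlies the vertical staircases of Brian\c{c}on \cite{Br} and the enumeration of ideals going back to Lustig (see Lynch \cite{Ly}). Elementary treatments of $\Hi^n(0)$ are given by Conca and Valla \cite{CV} and by Larsen and Lunts \cite[Proposition~5.2]{LL}, and Luan \cite{Lu} uses the same layers for non-reduced curves. Our contribution is to run the induction on the whole flag. Only one constraint could then obstruct it, and that constraint is vacuous because $x$ and $y$ annihilate a module of length one. The count by corners at the end is close in spirit to Hsiao and Szenes \cite{HS}, who study ideals according to their number of generators.

In Section~1 we attach Young diagrams to ideals and define the strata. In Section~2 we prove that the strata are affine spaces. In Section~3 we sum their dimensions and deduce the analogous result for $\Hi^{n,n+2}(0)$.

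\section{Fundamental facts}

This section fixes the notation and reduces the topological part of the Theorem to a statement about strata.

\subsection{Ideals and Young diagrams}

All ideals have finite colength. Let $\mm=(x,y)$ and fix $N\geq n+2$. An ideal of colength at most $N$ contains $\mm^N$, so it is a point of a Grassmannian of subspaces of $R/\mm^N$. In this way $\Hpt$ is a closed subvariety of a product of three Grassmannians. All varieties carry the reduced structure.

We identify the monomial $x^iy^j$ with the box in column $i$ and row $j$, the bottom row being row $0$. We order the monomials row by row:
\[
1\prec x\prec x^2\prec\cdots\prec y\prec xy\prec x^2y\prec\cdots\prec y^2\prec\cdots .
\]
For $0\neq f\in R$, let $\ini(f)$ be the first monomial that occurs in $f$.

\begin{definition}
The \emph{diagram} $\Gamma(I)$ of an ideal $I$ is the set of monomials that are not of the form $\ini(f)$ with $0\neq f\in I$. We denote its linear span by $\langle\Gamma(I)\rangle$.
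\end{definition}

Since $\ini(\mu f)=\mu\ini(f)$ for every monomial $\mu$, the set $\Gamma(I)$ is a Young diagram. If $I\supseteq \tilde I$, then $\Gamma(I)\subseteq\Gamma(\tilde I)$.

\begin{lemma}\label{echelon}
Let $I$ be an ideal of colength at most $N$, with diagram $\lambda$.
\begin{itemize}
\item[(1)] We have $R=I\oplus\langle\lambda\rangle$. Let $e_I\colon R\to I$ be the linear projection along $\langle\lambda\rangle$.
\item[(2)] For a monomial $\mu\notin\lambda$, the difference $e_I(\mu)-\mu$ is a linear combination of monomials of $\lambda$ that come after $\mu$.
\item[(3)] The ideals with diagram $\lambda$ are the points of $\Hi^{|\lambda|}(0)$ that lie in one Schubert cell. On this locus the coefficients of each $e_I(\mu)$ are regular functions of $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Deleting the terms of degree at least $N$ from an element of $I$ gives an element of $I$. Hence $\lambda$ is the set of non-pivots in the reduced echelon form of $I/\mm^N$, taken with respect to the monomials of degree less than $N$ ordered by $\prec$. The rows of this form are the $e_I(\mu)$ with $\mu\notin\lambda$ and $\deg\mu<N$, and their entries are the standard coordinates on the Schubert cell. If $\deg\mu\geq N$, then $e_I(\mu)=\mu$.
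\end{proof}

\subsection{Strata and homology}

For the induction we must allow consecutive ideals of a flag to coincide.

\begin{definition}
A \emph{label} is a chain of Young diagrams $\Gamma=(\Gamma_1\subseteq\Gamma_2\subseteq\Gamma_3)$ in which each $\Gamma_{k+1}\setminus\Gamma_k$ is either empty or a single box $\alpha_k$. Its \emph{stratum} is the locally closed subvariety
\[
C_\Gamma=\{\,I_1\supseteq I_2\supseteq I_3\ :\ \Gamma(I_k)=\Gamma_k \text{ for }k=1,2,3\,\}
\]
of a product of Grassmannians. We define $d(\Gamma)$ by \eqref{dim}, with $\varepsilon(\Gamma)=0$ if one of the two marked boxes is absent.
\end{definition}

An \emph{affine paving} of a variety $X$ is a filtration $X=X_s\supseteq\dots\supseteq X_0=\emptyset$ by closed subvarieties such that each $X_i\setminus X_{i-1}$ is a disjoint union of affine spaces, called cells.

\begin{proposition}[{\cite[Example~19.1.11]{Fu}}]\label{fulton}
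If a complex variety has an affine paving, its odd Borel--Moore homology vanishes, and $H_{2i}$ is free on the classes of the closures of the $i$-dimensional cells.
\end{proposition}

Our varieties are projective, so their Borel--Moore homology is their singular homology.

\begin{observation}\label{filtration}
A product of Grassmannians is paved by products of Schubert cells. Intersecting this paving with $\Hpt$ gives a filtration by closed subvarieties. By Lemma~\ref{echelon}(3), its successive differences are disjoint unions of the strata $C_\Gamma$ with $|\Gamma_k|=n+k-1$. Thus all of the Theorem except \eqref{gf} follows once we know that $C_\Gamma\cong\AAA^{d(\Gamma)}$.
\end{observation}

\section{The strata are affine spaces}

The goal of this section is to compute the strata by induction on the number of rows. We first explain how to add a row to one ideal, and then to a flag.

\subsection{Adding a row to one ideal}

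For a diagram $\lambda$, let $\lambda'=\{\mu : y\mu\in\lambda\}$ be the diagram obtained by deleting the bottom row. Let $I$ be an ideal and let $J=(I:y)=\{g\in R: yg\in I\}$. Then $I\subseteq J$ and $I\cap(y)=yJ$. A series is divisible by $y$ exactly when its first monomial is. Therefore
\begin{equation}\label{colon}
\Gamma(J)=\Gamma(I)',\qquad e_J(\mu)=e_I(y\mu)/y,\qquad I+(y)=(x^{\ell(\Gamma(I))},y).
\end{equation}
To recover $I$ from $J$ we need one more generator.

\begin{lemma}\label{one}
Let $J$ be an ideal with diagram $\lambda$, and let $a\geq\ell(\lambda)$. Call $f\in J$ a \emph{lift} of $x^a$ if $f\equiv x^a \bmod y$.
\begin{itemize}
\item[(1)] The map $f\mapsto I=yJ+Rf$ is a bijection from the lifts of $x^a$, taken modulo $yJ$, to the ideals $I$ with $(I:y)=J$ and $\ell(\Gamma(I))=a$.
\item[(2)] The polynomials
\begin{equation}\label{lift}
f=e_J(x^a)+\sum_{\mu\in y\lambda\setminus\lambda}c_\mu\, e_J(\mu),\qquad (c_\mu)\in\AAA^{\ell(\lambda)},
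\end{equation}
represent each class of lifts exactly once. For such an $f$ we have $f=e_I(x^a)$, and $c_\mu$ is the coefficient of $\mu$ in $f$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Given $I$, by \eqref{colon} we can choose $f\in I\subseteq J$ with $f\equiv x^a\bmod y$. It is unique modulo $I\cap(y)=yJ$. Every element of $I$ is congruent modulo $y$ to a multiple of $f$, so $I=yJ+Rf$. Conversely, let $f$ be a lift and put $I=yJ+Rf$. If $y$ divides $gf$, then $y$ divides $g$, and so $gf\in yJ$. Hence $I\cap(y)=yJ$, that is, $(I:y)=J$. Clearly $I+(y)=(x^a,y)$.

(2) Since $(y)=yJ\oplus\langle y\lambda\rangle$, each class has exactly one member $f$ in $x^a+\langle y\lambda\rangle$. This member is $e_I(x^a)$, because $y\lambda\subseteq\Gamma(I)$. Expanding $f=e_J(f)$ by linearity puts it in the form \eqref{lift}, with $c_\mu$ the coefficient of $\mu$ in $f$. Conversely, every polynomial \eqref{lift} lies in $J\cap(x^a+\langle y\lambda\rangle)$. Indeed, by Lemma~\ref{echelon}(2), the monomials of $\lambda$ that occur in it are above the bottom row, and so belong to $y\lambda$. Finally, $y\lambda\setminus\lambda$ has one box on top of each column of $\lambda$, so it has $\ell(\lambda)$ elements.
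\end{proof}

\subsection{Adding a row to a flag}

\begin{proposition}\label{main}
For every label $\Gamma$ we have $C_\Gamma\cong\AAA^{d(\Gamma)}$.
\end{proposition}

\begin{proof}
If $\Gamma_3$ is empty, $C_\Gamma$ is a point. Otherwise consider the label $\Gamma'=(\Gamma_1',\Gamma_2',\Gamma_3')$, and put $a_k=\ell(\Gamma_k)$ and $b_k=\ell(\Gamma_k')$. By \eqref{colon}, setting $J_k=(I_k:y)$ defines a morphism $C_\Gamma\to C_{\Gamma'}$. By induction it is enough to prove that $C_\Gamma\cong C_{\Gamma'}\times\AAA^m$, where
\[
m=d(\Gamma)-d(\Gamma')=b_3+\varepsilon(\Gamma)-\varepsilon(\Gamma').
\]

Fix $(J_1,J_2,J_3)\in C_{\Gamma'}$. By Lemma~\ref{one}, a point of the fibre has the form $I_k=yJ_k+Rf_k$, where $f_k\in J_k$ is a lift of $x^{a_k}$, taken modulo $yJ_k$. The inclusion $I_{k+1}\subseteq I_k$ holds if and only if $f_{k+1}\in I_k$. Since $I_k\cap(y)=yJ_k$, this means that
\begin{equation}\label{nest}
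f_{k+1}\equiv x^{a_{k+1}-a_k}f_k \pmod{yJ_k}\qquad(k=1,2).
\end{equation}
We solve these two congruences in three cases. In each case one lift is free, and we take it in the form \eqref{lift}.

\medskip\noindent
\textbf{Case a)} \emph{No marked box is in the bottom row.} Here $a_1=a_2=a_3$. The lift $f_3$ is free, and \eqref{nest} determines the other two classes: $f_1=f_2=f_3$. The fibre is $\AAA^{b_3}$.

\medskip\noindent
\textbf{Case b)} \emph{Only $\alpha_2$ is in the bottom row.} Here $a_1=a_2=a_3-1$ and $J_2=J_3$. The lift $f_2$ is free, and \eqref{nest} determines the other two classes: $f_1=f_2$ and $f_3=xf_2$. The fibre is $\AAA^{b_2}=\AAA^{b_3}$.

In cases a) and b) we have $\varepsilon(\Gamma)=\varepsilon(\Gamma')$, so the fibre has dimension $m$.

\medskip\noindent
\textbf{Case c)} \emph{The box $\alpha_1$ is in the bottom row.} Here $a_2=a_1+1$ and $J_1=J_2$. Given any lift $f_1$, the solutions of \eqref{nest} are
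\[
f_2=xf_1,\qquad f_3=x^{a_3-a_1}f_1+yh,\qquad h\in J_2 \text{ taken modulo } J_3 .
\]
The one remaining constraint is that $f_3\in J_3$. It always holds. Indeed $f_3\in\mm J_2$, since $a_3>a_1$, and $\mm J_2\subseteq J_3$, since $J_2/J_3$ has length at most one. If $J_2=J_3$ we take $h=0$. Otherwise $\Gamma_3'\setminus\Gamma_2'$ is a single box $\beta$, and we take $h=t\,e_{J_2}(\beta)$ with $t\in\CC$.

The fibre is thus an affine space of dimension $b_2+|\Gamma_3'|-|\Gamma_2'|$. This number is $b_3+1$ if $\alpha_2$ lies in row $2$ or higher, and it is $b_3$ if $\alpha_2$ is absent or lies in row $0$ or $1$. It therefore equals $b_3+\varepsilon(\Gamma)$, which is $m$ because $\varepsilon(\Gamma')=0$.

\medskip
In every case we have obtained a bijection $C_{\Gamma'}\times\AAA^m\to C_\Gamma$. It is a morphism, because $I_k/\mm^N$ has constant dimension and is spanned by the vectors $y\,e_{J_k}(\mu)$ and $\mu f_k$ with $\deg\mu<N$, which depend regularly on the parameters by Lemma~\ref{echelon}(3). Its inverse is a morphism by the same lemma. The $J_k$ are given by \eqref{colon}, and the $c_\mu$ are coefficients of the free lift $e_{I_k}(x^{a_k})$. When $t$ occurs, it is the coefficient of $\beta$ in $g-e_{J_3}(g)$, where $g=\bigl(e_{I_3}(x^{a_3})-x^{a_3-a_1}f_1\bigr)/y$.
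\end{proof}

\begin{example}
Let $\Gamma_1=\{1,y\}$, $\alpha_1=x$ and $\alpha_2=y^2$, so that $d(\Gamma)=4-2+1=3$. The stratum $C_{\Gamma'}$ is the line of flags $\mm=\mm\supset(x+sy,y^2)$. Case c), with $f_1=x+cy$ and $h=ty$, gives the three-parameter family
\[
(x+cy,\ y^2)\ \supset\ \mm^2\ \supset\ (x^2+cxy+ty^2,\ xy+sy^2,\ y^3).
\]
\end{example}

\begin{remark}
Let $\CC^*$ act on $x,y$ with weights $0<w_1\ll w_2$. By Lemma~\ref{echelon}(2), every ideal $I$ flows to the monomial ideal with diagram $\Gamma(I)$. So the $C_\Gamma$ are the attracting sets for the torus called $\mathbb T_\infty$ in \cite{Bo}. The smoothness of the Hilbert--Samuel strata, and the paving for the torus $\mathbb T_{1^+}$, are further results of \cite{Bo}. The Theorem does not need them, and we do not reprove them.
\end{remark}

\section{Generating function and $\Hi^{n,n+2}(0)$}

It remains to sum $q^{d(\Gamma)}$ over the labels. We do this by fixing the middle diagram.

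\subsection{Counting by corners}

Give a diagram $\lambda$ the weight $w(\lambda)=z^{|\lambda|}q^{|\lambda|-\ell(\lambda)}$. This is the product over its columns of $u_k=z^kq^{k-1}$, where $k$ is the height of the column. Hence
\[
F:=\sum_\lambda w(\lambda)=\prod_{k\geq1}\frac1{1-u_k}.
\]
Let $r(\lambda)$ be the number of \emph{corners} of $\lambda$, that is, of removable boxes. It is also the number of distinct column heights. The diagrams that have a column of height $k$ have total weight $u_kF$. Those that have columns of two given heights $k<l$ have total weight $u_ku_lF$. Summing the geometric series, we get
\begin{equation}\label{moments}
\sum_\lambda r(\lambda)\,w(\lambda)=\frac{z}{1-zq}\,F,\qquad
\sum_\lambda\binom{r(\lambda)}2w(\lambda)=\frac{z^3q}{(1-zq)(1-z^2q^2)}\,F.
\end{equation}

\begin{proof}[Proof of the Theorem]
Observation~\ref{filtration} and Propositions~\ref{main} and \ref{fulton} give the paving, the dimensions of the cells and the basis of the homology. In particular $P_q(\Hpt)=\sum_\Gamma q^{d(\Gamma)}$, summed over the labels with $|\Gamma_k|=n+k-1$.

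Fix $\Gamma_2=\lambda$, of size $n+1$, with corners in the rows $h_1<\dots<h_r$. The boxes that can be added to $\lambda$ lie one in each of the rows $0,h_1+1,\dots,h_r+1$. A label is a choice of a corner $\alpha_1$, say in row $h_i$, together with an independent choice of an addable box $\alpha_2$. By \eqref{dim},
\[
d(\Gamma)-\bigl(|\lambda|-\ell(\lambda)\bigr)=
\begin{cases}
0&\text{if $\alpha_2$ is in row $0$,}\\
1&\text{if $\alpha_2$ is in row $h_j+1$ with $j\leq i$,}\\
2&\text{if $\alpha_2$ is in row $h_j+1$ with $j>i$.}
\end{cases}
\]
The three possibilities occur $r$, $\binom{r+1}2$ and $\binom r2$ times, and
\[
r+q\binom{r+1}2+q^2\binom r2=(1+q)\left(r+q\binom r2\right).
\]
Multiplying by $w(\lambda)$ and using \eqref{moments}, we find
\[
\sum_{n\geq0}P_q\bigl(\Hpt\bigr)z^{n+1}
=(1+q)\,\frac{z}{1-zq}\left(1+\frac{z^2q^2}{1-z^2q^2}\right)F
=\frac{(1+q)\,z}{(1-zq)(1-z^2q^2)}\,F.
\]
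This is \eqref{gf}.
\end{proof}

\subsection{The space $\Hi^{n,n+2}(0)$}

The last result of \cite{Bo} concerns the pairs $I_1\supset I_3$ of colengths $n$ and $n+2$. It follows from the same cells.

\begin{corollary}
The variety $\Hi^{n,n+2}(0)$ has an affine paving indexed by the pairs of diagrams $\Gamma_1\subset\Gamma_3$ of sizes $n$ and $n+2$, and
\[
\sum_{n\geq0}P_q\bigl(\Hi^{n,n+2}(0)\bigr)z^n=\frac{1+q-qz}{(1-zq)(1-z^2q^2)}\prod_{k\geq1}\frac1{1-z^kq^{k-1}}.
\]
\end{corollary}

\begin{proof}
Stratify by the diagrams of the two ideals, as in Observation~\ref{filtration}. Write $\Gamma_3\setminus\Gamma_1=\{\alpha_1\prec\alpha_2\}$ and put $\Gamma_2=\Gamma_1\cup\{\alpha_1\}$, which is a Young diagram. We claim that forgetting $I_2$ is an isomorphism from $C_\Gamma$ to the stratum of $(\Gamma_1,\Gamma_3)$.

Let $(I_1,I_3)$ be in that stratum and put $v=e_{I_1}(\alpha_2)$. An intermediate ideal $I_2$ with diagram $\Gamma_2$ satisfies $e_{I_2}(\alpha_2)=v$ by Lemma~\ref{echelon}(2), so it must be $I_3\oplus\CC v$. This subspace depends regularly on the pair. To see that it is an ideal, let $g\in\mm v$. Then $g-e_{I_3}(g)$ lies in $I_1\cap\langle\Gamma_3\rangle$ and involves only monomials after $\alpha_2$. It therefore lies in $I_1\cap\langle\Gamma_1\rangle=0$, and $g\in I_3$. The ideal $I_3\oplus\CC v$ has diagram $\Gamma_2$, because $\ini(v)=\alpha_2$. This proves the claim.

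The labels that are not used are those with $\alpha_2\prec\alpha_1$. Such a label is a diagram $\Gamma_3$ with an unordered pair of corners, and it has $\varepsilon=0$. By \eqref{moments}, these labels contribute $qzF/\bigl((1-zq)(1-z^2q^2)\bigr)$ to \eqref{gf}. Subtracting this term gives the formula.
\end{proof}

\end{document}
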